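\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Streaming Ellipsoidal Approximation\\ of Symmetric Convex Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how well a symmetric convex polytope can be approximated by an ellipsoid in one pass and polynomial space. In dimension $d$ and at aspect ratio $\kappa$, the best factor is $\sqrt{d\min\{d,\log(1+\kappa^2/d)\}}$. We attain it with efficient deterministic algorithms, improving the known $O(\sqrt{d\log\kappa})$ bound, and we prove a matching lower bound for all randomized algorithms. In particular, the offline factor $O(\sqrt d)$ requires exponential space.
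\end{abstract}

\section{Introduction}

An ellipsoid $\cE$ is an \emph{$\alpha$-approximation} of a centrally symmetric convex body $X\subset\R^d$ when $\cE/\alpha\subseteq X\subseteq\cE$. Such an ellipsoid summarizes $X$ by $O(d^2)$ numbers. By John's theorem \cite{John}, $\alpha=\sqrt d$ is always possible, and the cross-polytope admits nothing better.

\paragraph{Streaming Algorithms.}
Suppose that $X=\conv\{\pm x_1,\dots,\pm x_n\}$ and that the points can be read only once. Makarychev, Manoj, and Ovsiankin \cite{MMO22} showed that if $rB_2^d\subseteq X\subseteq RB_2^d$, and either $r$ or $R/r$ is known in advance, then one can achieve
\[
\alpha=O\bigl(\sqrt{d\log(R/r+1)}\bigr)
\]
in time $\widetilde O(nd^2)$ while storing $O(d^2)$ real numbers. This raises the question of whether the logarithm can be removed, and if not, what should replace it. We answer both parts of the question.

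\paragraph{Related Works.}
Independently of \cite{MMO22}, Woodruff and Yasuda \cite{WY22} obtained the factor $O(\sqrt{d\log(n\kappa^{\mathsf{OL}})})$, where $\kappa^{\mathsf{OL}}$ is an online condition number. For integer points with coordinates bounded by $\mathrm{poly}(n)$, their factor is $O(\sqrt{d\log n})$. Their algorithm needs no advance information, but $\kappa^{\mathsf{OL}}$ depends on the worst prefix of the stream and can be arbitrarily larger than $R/r$. The later paper \cite{MMO24} treats non-symmetric polytopes. To our knowledge, \cite{MMO22,WY22} have remained the best results in the symmetric case; see the thesis \cite{Ovs26} for a recent account.

The known lower bounds do not exclude an $O(\sqrt d)$-approximation. Those in \cite{MMO22,WY22} show that the minimum-volume ellipsoid cannot be tracked, but other ellipsoids might approximate $X$ equally well. The $\Omega(d\log(R/r)/\log d)$ bound of \cite{MMO24} concerns non-symmetric polytopes and a restricted class of algorithms.

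\subsection{Main Result}

We work with the problem posed in \cite{MMO22}. Throughout, $d\ge2$ and $X$ is full-dimensional.

\begin{problem}[Streaming Ellipsoidal Approximation]\label{prob}
The points $x_1,\dots,x_n\in\R^d$ are revealed in order, with $n$ unknown. After each point, report an ellipsoid covering all points so far. The last ellipsoid must be an $\alpha$-approximation of $X=\conv\{\pm x_1,\dots,\pm x_n\}$.
\end{problem}

The \emph{aspect ratio} $\kappa(X)$ is the circumradius of $X$ divided by its inradius. Define
\[
\alpha^*(d,\kappa)=\sqrt{d\cdot\min\Bigl\{d,\ \log\Bigl(1+\frac{\kappa^2}{d}\Bigr)\Bigr\}}
\ \asymp\
\begin{cases}
\kappa, & 1\le\kappa\le\sqrt d,\\[2pt]
\sqrt{d\log(2\kappa/\sqrt d)}, & \sqrt d\le\kappa\le2^d,\\[2pt]
d, & \kappa\ge2^d.
\end{cases}
\]

\begin{theorem}[Main Result]\label{thm:main}
Consider Problem~\ref{prob} under the promise $rB_2^d\subseteq X\subseteq RB_2^d$.
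\begin{enumerate}
\item Given $r$, a deterministic algorithm achieves $\alpha=O(\alpha^*(d,R/r))$.
\item Given only $R/r$, a deterministic algorithm achieves $\alpha=O(\alpha^*(d,R/r))$.
\end{enumerate}
Both algorithms take time $O(nd^2\log^*n)$. They store $O(d^2)$ real numbers and $O(d^2\log(2R/r))$ further bits.
\end{theorem}

The factor is $O(d)$ however large the aspect ratio is, whereas the earlier bounds grow without limit. It is also smaller at moderate aspect ratios: for $R/r=\sqrt d\cdot\mathrm{polylog}(d)$ it is $O(\sqrt{d\log\log d})$ rather than $O(\sqrt{d\log d})$. The further bits fit into $O(d^2)$ words of length $\log(2R/r)$. They can be dispensed with when $R/r\le2^d$ (Remark~\ref{rem:greedy}). Once $R/r$ exceeds a fixed power of $d$, any deterministic algorithm with our guarantee, or with that of \cite{MMO22}, needs $\Omega(d^2\log(R/r))$ bits (Proposition~\ref{prop:space}).

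The second theorem shows that $\alpha^*$ is the right answer over the whole range of $\kappa$.

\begin{theorem}[Matching Lower Bound]\label{thm:lower}
Let $\kappa\ge2$ and $p\ge1$. Suppose that a randomized one-pass algorithm keeps at most $d^p$ bits between arrivals. Suppose also that it outputs an $\alpha$-approximation with probability at least $2/3$ on every stream of integer points with $O(d)$-bit coordinates and $\kappa(X)\le\kappa$. Then, for an absolute constant $c>0$,
\[
\alpha\ \ge\ \frac{c\,\alpha^*(d,\kappa)}{\min\{p,\sqrt{p\log d}\}}.
\]
This remains true if the algorithm is told valid radii $r$ and $R$ with $R/r\le\kappa$.
\end{theorem}

On points with $b$-bit integer coordinates, the state of our algorithms can be kept in $\mathrm{poly}(d,b,\log\kappa)$ bits (Remark~\ref{rem:bits}). So for inputs of polynomial bit length, \emph{the best factor achievable in polynomial space is $\Theta(\alpha^*(d,\kappa))$}. Taking $\kappa=2^d$ shows that guaranteeing $O(\sqrt d)$ requires $2^{\Omega(d)}$ bits.

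\paragraph{Algorithms without advance information.}
If we allow a factor of $\log d$ more real numbers, we need neither $r$ nor $R/r$, and the approximation still depends only on the final body. Let $b_1,\dots,b_d$ be the points of the stream that are outside the span of their predecessors, and set
\[
\Delta=\max_{t_1,\dots,t_d}\left|\frac{\det(x_{t_1},\dots,x_{t_d})}{\det(b_1,\dots,b_d)}\right|^{1/d}.
\]
For $b$-bit integer coordinates, Hadamard's inequality gives $\Delta\le2^b\sqrt d$.

\begin{theorem}\label{thm:free}
There is a deterministic algorithm that is given only the stream and achieves $\alpha=O(\alpha^*(d,\kappa(X)))$, except that it loses a further factor $O(\sqrt{\log\log 4d})$ when $\sqrt d<\kappa(X)<d$. It takes time $\widetilde O(nd^2)$ and stores $O(d^2\log d)$ real numbers and $O(d^2\log2\Delta)$ bits.
\end{theorem}

We do not know whether the loss for $\sqrt d<\kappa(X)<d$ is necessary.

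\paragraph{Limitations of monotonic algorithms.}
An algorithm is \emph{monotonic} \cite{MMO22} if each ellipsoid it reports contains the previous one. The algorithms of \cite{MMO22,WY22} are monotonic. Ours is not, and it cannot be. Even with unlimited memory, the best factor for deterministic monotonic algorithms is $\Theta(\sqrt{d\log(1+\kappa^2/d)})$, with no cap at $d$ (Theorem~\ref{thm:mono} and Remark~\ref{rem:greedy}).

\paragraph{Application to convex hull approximation.}
Our method also selects, online and without advance information, a set $Y$ of $O(d\log2\Delta)$ input points with $X\subseteq2\sqrt d\cdot\conv(\pm Y)$; see Lemma~\ref{lem:affine}. For integer coordinates bounded by $\mathrm{poly}(n)$, this improves the distortion of the $\ell_\infty$ coreset of \cite{WY22} from $O(\sqrt{d\log n})$ to $2\sqrt d$, at the same size $O(d\log n)$. Thus the loss over $\sqrt d$ in Theorem~\ref{thm:lower} comes from requiring the output to be an ellipsoid.

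\paragraph{A Proof Sketch of the Main Result.}
We start from the update rule of \cite{WY22}, which adds $xx^T$ to the matrix of the current ellipsoid whenever a point $x$ falls outside it. After every $2d$ additions we record the ellipsoid and halve its matrix. Shrinking old weights is familiar from offline methods such as Khachiyan's \cite{Kha96}. It keeps each recorded ellipsoid inside $2\sqrt d\,X$. The volume still grows from one record to the next, so there are only logarithmically many records, and together they cover the stream. We encode each record relative to the previous one, at a cost paid for by the growth in volume. (Compact encodings are also used for streaming $\ell_p$ subspace embeddings in \cite{WWXZ26}.) At the end we enclose the $m$ records in one ellipsoid and lose $O(\sqrt{\min\{m,d\}})$.

The lower bound builds on a known principle: an algorithm with little memory cannot recall whether one of many nearly orthogonal vectors was present \cite{AS15,LWW21,WY22}. It must therefore cover a vector that never arrived. One such vector forces only a factor $\sqrt d$. Our new step is to make these errors accumulate. After each phase we double the scale and confine all later points to a hyperplane, chosen so that they cannot repair the error of that phase. After $T$ phases the errors add in squares along a single direction, while the contributions to the true width form a geometric series. This gives the factor $\sqrt{dT}$.

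\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:dep} proves the first part of Theorem~\ref{thm:main}. Section~\ref{sec:indep} proves the second part and Theorem~\ref{thm:free}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The appendices contain the rounding lemma behind the encoding, the bound for monotonic algorithms, and the bound on memory.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are natural unless a base is shown, and $\log^*$ is the iterated logarithm. We write $\|\cdot\|$ for the Euclidean and operator norms and $B_2^d$ for the unit ball. Let $h_K(y)=\max_{x\in K}\ip{x,y}$. For a positive definite matrix $Q$, put
\[
Q[y]=y^TQy,\qquad \cE(Q)=\{x:x^TQ^{-1}x\le1\}.
\]
Then $h_{\cE(Q)}(y)^2=Q[y]$. Hence $x\in\cE(Q)$ if and only if $xx^T\preceq Q$, and $\cE(Q)\subseteq\cE(Q')$ if and only if $Q\preceq Q'$.

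\paragraph{Model.}
Like \cite{MMO22}, we analyze algorithms in exact arithmetic. Arithmetic operations, square roots, logarithms, rounding, and reading or writing an integer have unit cost. Diagonalizing a symmetric matrix costs $O(d^3)$. Our algorithms keep $R_t=\max_{i\le t}\|x_i\|$ and may report $R_tB_2^d$ before the stream ends, so we describe only their final output.

\begin{definition}[Weight]
A positive semidefinite matrix $Q$ \emph{has weight $w$ over} a symmetric convex body $K$ if $Q[y]\le w\,h_K(y)^2$ for all $y$.
\end{definition}

For positive definite $Q$, this says that $\cE(Q)\subseteq\sqrt w\,K$. Weights add under sums and scale with the matrix. The matrix $xx^T$ has weight $1$ if $x\in K$, and $\rho^2I$ has weight $\rho^2/r^2$ if $rB_2^d\subseteq K$.

\begin{definition}[Greedy Rule \cite{WY22}]
Given a matrix $Q$ and a point $x$, do nothing if $x\in\cE(Q)$. Otherwise \emph{accept} $x$ and replace $Q$ by $Q+xx^T$.
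\end{definition}

In both cases $x\in\cE(Q)$ afterwards. An acceptance multiplies $\det Q$ by $1+x^TQ^{-1}x>2$. A step takes time $O(d^2)$ if we maintain $Q^{-1}$ by the Sherman--Morrison formula. The next lemma is the standard determinant argument, as in \cite{CMP20,WY22}.

\begin{lemma}\label{lem:count}
Start the greedy rule from $Q_0$, and suppose that every point satisfies $x^TQ_0^{-1}x\le\Lambda$. Then at most $d\max\{4,2\log_2(1+\Lambda)\}$ points are accepted.
\end{lemma}
\begin{proof}
Suppose that $sd$ points are accepted and that the final matrix is $Q$. By the AM--GM inequality,
\[
2^s\le\det(Q_0^{-1}Q)^{1/d}\le\tr(Q_0^{-1}Q)/d\le1+\Lambda s.
\]
If $s\ge4$, the right side is at most $(1+\Lambda)2^{s/2}$, so $s\le2\log_2(1+\Lambda)$.
\end{proof}

\section{Scale-Dependent Algorithm}\label{sec:dep}

The algorithm uses two subroutines. The first rounds a matrix and is proved in Appendix~\ref{app:round}.

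\begin{lemma}\label{lem:round}
Let $G\in\R^{d\times d}$ have columns $g_1,\dots,g_d$. In time $O(d^3)$ and with $O(d^2)$ real numbers of working space, one can deterministically find a matrix $G'$ with $\|G'-G\|\le1$, together with a self-delimiting encoding of $G'$ in $O(d\sum_i\log(2+\|g_i\|))$ bits.
\end{lemma}

The second encloses several ellipsoids in one. John's theorem already shows that a suitable ellipsoid exists, so the point of the lemma is to find it with few scans and little memory.

\begin{lemma}\label{lem:enclose}
Let $L=\conv\bigcup_{j=1}^m\cE(H_j)$. One can find $H$ such that $L\subseteq\cE(H)$ and $H$ has weight $\min\{m,8d\}$ over $L$. This takes $O(1+\log^*m)$ scans of $H_1,\dots,H_m$, time $O(md^3)$ per scan, and $O(d^2)$ real numbers of working space.
\end{lemma}
\begin{proof}
We maintain $H$ and $w$ such that $L\subseteq\cE(H)$ and $H$ has weight $wd$ over $L$. Initially $H=\sum_jH_j$ and $w=m/d$. While $w>8$, we make the following scan.

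Set $Q=H/w$. This matrix has weight $d$, and $x^TQ^{-1}x\le w$ for all $x\in L$. For $j=1,\dots,m$, use the current $Q$ to diagonalize
\[
Q^{-1/2}H_jQ^{-1/2}=\sum_i\lambda_iv_iv_i^T,
\]
and feed the points $z_i=\sqrt{\lambda_i}\,Q^{1/2}v_i$ to the greedy rule. Since $H_j=\sum_iz_iz_i^T$, these points lie in $\cE(H_j)\subseteq L$. Since the $v_i$ are orthonormal, $z_i$ is accepted exactly when $\lambda_i>1$. The updated matrix is therefore
\[
Q^{1/2}\Bigl(I+\sum_{i:\lambda_i>1}\lambda_iv_iv_i^T\Bigr)Q^{1/2}\succeq H_j.
\]
At the end of the scan, $L\subseteq\cE(Q)$. By Lemma~\ref{lem:count}, $Q$ has weight $w'd$, where $w'=1+2\log_2(1+w)$. Replace $(H,w)$ by $(Q,w')$. For $w>8$ we have both $w'\le w-1/2$ and $w'=O(\log w)$, which gives the bound on the number of scans.
\end{proof}

Algorithm~1 divides the stream into \emph{epochs} and keeps a bit string, which we call the \emph{archive}.

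\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1: Ellipsoidal Approximation by Epochs}

\smallskip
\textbf{Input:} A positive definite matrix $Q_0$ and a stream $x_1,\dots,x_n$.
\begin{enumerate}
\item Set $Q=Q_0$ and $F=(2Q_0)^{1/2}$, and begin the first epoch.
\item For each $t$, apply the greedy rule to $Q$ and $x_t$. Upon the $2d$-th acceptance of an epoch:
\begin{enumerate}
\item Write $F^{-1}QF^{-T}=GG^T$, where $G$ has orthogonal columns.
\item Apply Lemma~\ref{lem:round} to $5G$, and let $\widetilde G$ be one fifth of the result. Append its encoding to the archive.
\item Replace $F$ by $F\widetilde G$ and $Q$ by $Q/2$, and begin a new epoch.
\end{enumerate}
\item Let $m$ be the number of epochs begun, and let $F_j$ be the value of $F$ after epoch $j$. Put $H_j=4F_jF_j^T$ for $j<m$, and put $H_m=Q$.
\end{enumerate}
\textbf{Output:} $\cE(H)$, where $H$ is obtained from $H_1,\dots,H_m$ by Lemma~\ref{lem:enclose}.
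\end{minipage}}
\end{center}

Let $P_j$ be the value of $Q$ at the end of epoch $j$, before halving, and let $P_0=2Q_0$. Thus epoch $j$ starts from $P_{j-1}/2$, and $P_m$ is the final value of $Q$. The analysis is in terms of the total growth
\[
D=(\det P_m/\det Q_0)^{1/d}.
\]

\begin{theorem}\label{thm:epochs}
Algorithm~1 takes time $O(nd^2\log^*n)$ and stores $O(d^2)$ real numbers and $O(d^2\log2D)$ bits. If $Q_0$ has weight $d$ over $X$, then the output is an $\alpha$-approximation of $X$ with
\[
\alpha\le6\sqrt{d\min\{1+\log_2D,\ 8d\}}.
\]
\end{theorem}

We first study the exact matrices $P_j$, and then their archived versions.

\begin{lemma}\label{lem:epochs}
The following statements hold.
\begin{enumerate}
\item Each $P_j$ with $j\ge1$ has the form $\beta Q_0+\sum_tw_tx_tx_t^T$, where the sum is over accepted points, $0<\beta\le1$, $w_t\ge0$, and $\beta d+\sum_tw_t\le4d$.
\item $m\le1+\log_2D$.
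\item If $x_t^TQ_0^{-1}x_t\le\Lambda$ for all $t$, then $D\le1+4\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\beta=2^{1-j}$. The total $\beta d+\sum_tw_t$ equals $2d$ for $P_0$. Each epoch halves it and then adds at most $2d$. This proves part~1.

For $1\le j<m$ we have $\det P_j\ge2^{2d}\det(P_{j-1}/2)=2^d\det P_{j-1}$. Also $P_m\succeq P_{m-1}/2$ and $Q_0=P_0/2$. Hence
\begin{equation}\label{eq:growth}
2^{(m-1)d}\le\frac{\det P_{m-1}}{\det P_0}\le D^d,
\end{equation}
which proves part~2. Part~3 follows from part~1 and the inequality $D\le\tr(Q_0^{-1}P_m)/d$.
\end{proof}

\begin{lemma}\label{lem:archive}
With $F_0=P_0^{1/2}$, we have $\frac14P_j\preceq F_jF_j^T\preceq\frac94P_j$ for $0\le j<m$. The archive has $O(d^2\log2D)$ bits.
\end{lemma}
\begin{proof}
We use induction on $j$; the case $j=0$ is immediate. At the end of epoch $j$,
\[
GG^T=F_{j-1}^{-1}P_jF_{j-1}^{-T}\succeq\tfrac12F_{j-1}^{-1}P_{j-1}F_{j-1}^{-T}\succeq\tfrac29I.
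\]
So the singular values $\sigma_i$ of $G$, which are also the lengths of its columns, exceed $2/5$. Since $\|\widetilde G-G\|\le1/5$, we have
\[
\tfrac12\|G^Tz\|\le\|\widetilde G^Tz\|\le\tfrac32\|G^Tz\|\qquad\text{for all }z.
\]
Take $z=F_{j-1}^Ty$. Then $\|G^Tz\|^2=P_j[y]$ and $\widetilde G^Tz=F_j^Ty$, which completes the induction. In particular, rounding errors do not build up from epoch to epoch.

Since $2+5\sigma_i\le10\sigma_i$, the record of epoch $j$ has $O(d\log(10^d|\det G|))$ bits. Moreover,
\[
(\det G)^2=\frac{\det P_j}{\det(F_{j-1}F_{j-1}^T)}\le4^d\,\frac{\det P_j}{\det P_{j-1}}.
\]
Thus the record has $O(d^2+d\log(\det P_j/\det P_{j-1}))$ bits. Sum over $j<m$ and apply \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epochs}]
\textbf{Runtime and Memory Complexity.}
Each point costs $O(d^2)$ and each completed epoch costs $O(d^3)$. One scan of the archive regenerates $F_1,F_2,\dots$ in order, in time $O(d^3)$ each and with $O(d^2)$ real numbers of space. Since $m\le1+n/(2d)$ and $n\ge d$, a scan in Lemma~\ref{lem:enclose} costs $O(nd^2)$. Lemma~\ref{lem:archive} bounds the length of the archive.

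\textbf{Correctness.}
A point read in epoch $j$ lies in $\cE(P_j)$. By Lemma~\ref{lem:epochs}, $P_j$ has weight $4d$ over $X$. By Lemma~\ref{lem:archive}, $P_j\preceq H_j\preceq9P_j$. Therefore $L=\conv\bigcup_j\cE(H_j)$ satisfies
\[
X\subseteq L\subseteq6\sqrt d\,X.
\]
The claim now follows from Lemma~\ref{lem:enclose} and $m\le1+\log_2D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Since $\alpha^*$ is nondecreasing in $\kappa$, we may take $R=R_n$. Put $\kappa=R/r$. Run Algorithm~1 with $Q_0=dr^2I$, which has weight $d$ over $X$. Lemma~\ref{lem:epochs} gives $D\le1+4\kappa^2/d$, and the memory bound follows.

If $\kappa\le\sqrt d$, output $RB_2^d$. Its factor is at most $\kappa=O(\alpha^*(d,\kappa))$. Otherwise use the output of Algorithm~1. In this case $1+\log_2D=O(\log(1+\kappa^2/d))$, and Theorem~\ref{thm:epochs} gives the result.
\end{proof}

\begin{remark}\label{rem:greedy}
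Run the greedy rule alone from $dr^2I$. Report $R_tB_2^d$ while $R_t\le r\sqrt d$, and $\cE(Q)$ afterwards. This algorithm is monotonic and has no archive. By Lemma~\ref{lem:count}, its factor is $O(\sqrt{d\log(1+\kappa^2/d)})$, which is $O(\alpha^*(d,\kappa))$ for $\kappa\le2^d$. The same substitution works in part~2 of Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}\label{rem:bits}
A point that is not accepted leaves the state of Algorithm~1 unchanged. The state is therefore determined by $Q_0$ and the list of accepted points, of which there are at most $2dm=O(d\log2D)$. On integer inputs we may store this list instead and recompute the state as needed. This gives the polynomial bound in bits stated in the introduction.
\end{remark}

\section{Scale-Independent Algorithms}\label{sec:indep}

In this section, $r$ and $R$ are the inradius and circumradius of $X$, and $\kappa=R/r$. We remove the need to know the scale by a doubling argument.

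\begin{lemma}\label{lem:scale}
Fix $\gamma>1$, and let $\mathcal A$ be either the greedy rule or Algorithm~1. While storing only two copies of $\mathcal A$ at a time, one can obtain the final state of $\mathcal A$ run on the whole stream from $Q_0=\rho^2I$, for some $\rho$ with $R/\gamma^2\le\rho<R/\gamma$. Each stored copy sees only points with $x^TQ_0^{-1}x\le\gamma^4$, where $Q_0$ is its own initial matrix.
\end{lemma}
\begin{proof}
Ignore any initial zero points. For each integer $i$, imagine a copy started from $\gamma^{2i}I$. At time $t$, define the integer $a$ by $\gamma^{a+1}<R_t\le\gamma^{a+2}$, and store copies $a$ and $a+1$. The copies with $i\ge a+2$ have accepted nothing, so they can be created when first needed. The copies with $i<a$ will never be needed again. When a point arrives, update $a$ first and then pass the point to the two stored copies. At the end, return copy $a$.
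\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $\xi\ge\kappa$ be the ratio given to the algorithm. If $\xi\le\sqrt d$, output $RB_2^d$. Otherwise apply Lemma~\ref{lem:scale} to Algorithm~1 with $\gamma=2\xi/\sqrt d$. Then $\rho<r\sqrt d$, so $\rho^2I$ has weight $d$ over $X$. Each stored copy has $D\le1+4\gamma^4$, and so $\log2D=O(\log(1+\xi^2/d))$. Now apply Theorem~\ref{thm:epochs}.
\end{proof}

When nothing is known in advance, we can take the initial matrix from the stream itself. Measuring volume against the first basis in the stream follows \cite{WY22}.

\begin{lemma}\label{lem:affine}
Given only the stream, one can compute an $O(d)$-approximation of $X$ in time $O(nd^2\log^*n)$, using $O(d^2)$ real numbers and $O(d^2\log2\Delta)$ bits. One can also select online a set $Y$ of $O(d\log2\Delta)$ input points such that $X\subseteq2\sqrt d\cdot\conv(\pm Y)$.
\end{lemma}
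\begin{proof}
Let $B$ be the matrix with columns $b_1,\dots,b_d$. The point $x_t$ lies in the span of the $b_i$ seen up to and including time $t$. So $v_t=B^{-1}x_t$ can be computed on arrival, in time $O(d^2)$, from a Gram--Schmidt factorization of those $b_i$.

Run Algorithm~1 on the points $v_t$ with $Q_0=I$. The standard basis vectors occur among the $v_t$, so $I$ has weight $d$ over $B^{-1}X$. By Theorem~\ref{thm:epochs}, the image of the output under $B$ is an $O(d)$-approximation of $X$.

By Lemma~\ref{lem:epochs}, we can write $P_m=\sum_tw_tv_tv_t^T$ with $\sum_tw_t\le4d$, where the term $\beta I$ has been absorbed into the sum. The Cauchy--Binet formula gives
\[
\det P_m\le\Delta^{2d}\sum_{t_1<\dots<t_d}w_{t_1}\cdots w_{t_d}\le\Delta^{2d}\,\frac{(4d)^d}{d!}.
\]
Hence $D\le4e\Delta^2$, which proves the memory bound.

Let $Y$ consist of $b_1,\dots,b_d$ and the points $x_t$ for which $v_t$ is accepted. Then $|Y|\le d+2dm=O(d\log2\Delta)$. Each $P_j$ has weight $4d$ over $B^{-1}\conv(\pm Y)$, and each $v_t$ lies in some $\cE(P_j)$. This proves the last claim.
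\end{proof}

To combine several candidates, suppose that $\cE(Q_1),\dots,\cE(Q_s)$ all contain $X$. Their \emph{merge} is $\cE(Q)$, where $Q^{-1}=\frac1s\sum_iQ_i^{-1}$. It contains $X$, and $Q\preceq sQ_i$ for each $i$. So it loses at most a factor $\sqrt s$ against the best candidate.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Run the algorithm of Lemma~\ref{lem:affine}. In parallel, for $i=0,\dots,\lceil\log_2d\rceil$, apply Lemma~\ref{lem:scale} to the greedy rule with $\gamma_i=2^{2^i}$. This produces matrices
\[
Q^{(i)}=\rho_i^2I+A_i,\qquad X\subseteq\cE(Q^{(i)}),\qquad\rho_i<R/\gamma_i,
\]
where $A_i$ is the sum of $xx^T$ over the accepted points. By Lemma~\ref{lem:count} with $\Lambda=\gamma_i^4$, the matrix $A_i$ has weight $10\cdot2^id$ over $X$. Call $i$ \emph{certified} if $Q^{(i)}\succeq2\rho_i^2I$. In that case $Q^{(i)}\preceq2A_i$, so $Q^{(i)}$ has weight $20\cdot2^id\le40d^2$.

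We output the merge of three candidates:
\begin{itemize}
\item[(a)] the ball $RB_2^d$;
\item[(b)] $\cE(Q^{(i)})$ for the least certified $i$, or the ellipsoid of Lemma~\ref{lem:affine} if no $i$ is certified;
\item[(c)] the merge of the $\cE(Q^{(i)})$ with $i\le\lceil\log_2\log_2d\rceil$.
\end{itemize}

\textbf{Runtime and Memory Complexity.}
Besides the algorithm of Lemma~\ref{lem:affine}, we run $O(\log d)$ copies of the greedy rule. Certifying and merging take time $O(d^3\log d)$.

\textbf{Correctness.}
Candidate (a) handles the case $\kappa\le\sqrt d$.

We claim that candidate (b) has factor $O(\sqrt{d\min\{d,\log2\kappa\}})$, which handles the case $\kappa\ge d$. Its factor is always $O(d)$, so assume that $2\kappa\le2^d$. Let $i$ be least with $\gamma_i\ge2\kappa$. Then $2^i\le2\log_2(2\kappa)$ and $\rho_i<r/2$. Since $X\subseteq\cE(Q^{(i)})$, we have $Q^{(i)}\succeq r^2I$. Thus $i$ is certified, and the claim follows.

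Finally, suppose that $\sqrt d<\kappa<d$, and let $i$ be least with $\gamma_i\ge\kappa/\sqrt d$. This index takes part in (c). We have $\rho_i<r\sqrt d$ and $2^i=O(\log(1+\kappa^2/d))$. So $Q^{(i)}$ has weight $d+10\cdot2^id=O(\alpha^*(d,\kappa)^2)$, and the merge in (c) loses $O(\sqrt{\log\log4d})$.
\end{proof}

\section{Lower Bound for Streaming Algorithms}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. We regard a randomized algorithm as a distribution over deterministic ones. Its random bits, its position in the stream, and its computation are all free. Only the state carried from one point to the next is counted.

We begin with a bound that holds even offline.

\begin{lemma}\label{lem:offline}
For $2\le\kappa\le2\sqrt d$, there is a symmetric polytope $X$ with integer vertices and $\sqrt d\,B_2^d\subseteq X\subseteq\kappa\sqrt d\,B_2^d$ for which every $\alpha$-approximation has $\alpha\ge\kappa/4$.
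\end{lemma}
\begin{proof}
Let $\lambda=\lfloor\kappa\sqrt d\rfloor\le2d$. Let $X$ be the convex hull of $\pm\lambda e_1,\dots,\pm\lambda e_d$ and all integer points of norm at most $2\sqrt d$. Every point is a convex combination of integer points within distance $\sqrt d$ of it, so $X\supseteq\sqrt d\,B_2^d$.

If $X\subseteq\cE(Q)$, then $\tr Q\ge d\lambda^2$. Hence some $y\in\{\pm1\}^d$ has $Q[y]\ge d\lambda^2$. Since $h_X(y)\le2d$, we get $\alpha\ge\lambda/(2\sqrt d)\ge\kappa/4$.
\end{proof}

We also need two classical families of nearly orthogonal vectors. The algebraic family, a dual BCH code, is what avoids a loss of $\sqrt{\log d}$ in polynomial space. Low-correlation codes serve a similar purpose in \cite{LWW21}.

\begin{lemma}\label{lem:codes}
Let $q\ge2$ be a power of two and let $M\ge2$. There are vectors $c_1,\dots,c_M\in\{\pm1\}^q$ such that $|\ip{c_a,c_b}|\le\tau\sqrt q$ for all $a\ne b$, where
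\[
\tau=2\min\bigl\{\lceil\log_qM\rceil,\sqrt{\log M}\bigr\}.
\]
\end{lemma}
\begin{proof}
For independent uniform sign vectors, Hoeffding's inequality shows that a given inner product exceeds $2\sqrt{q\log M}$ in absolute value with probability at most $2/M^2$. A union bound gives the second term of the minimum.

For the first term, let $K=\lceil\log_qM\rceil$, and let $\chi$ be a nontrivial additive character of $\mathbb F_q$. It takes the values $\pm1$. To each of the $q^K$ polynomials $g(z)=\sum_{l=1}^Ka_lz^{2l-1}$, associate the vector $(\chi(g(z)))_{z\in\mathbb F_q}$. Weil's bound \cite[Theorem 5.38]{LN97} states that $|\sum_z\chi(f(z))|\le(\deg f-1)\sqrt q$ whenever $\deg f\ge1$ is coprime to $q$. The difference of two distinct polynomials in our family has odd degree less than $2K$, so the corresponding inner product is at most $2K\sqrt q$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
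By decreasing $c$, we may assume that $d\ge16$. Let $q$ be the power of two in $(d/4,d/2]$. Put $S=\lceil d^p\rceil$ and $N=800S$. Apply Lemma~\ref{lem:codes} with $M=dN$. Since $q\ge\sqrt d$,
\[
1\le\tau=O\bigl(\min\{p,\sqrt{p\log d}\}\bigr).
\]
We must show that $\alpha=\Omega(\alpha^*(d,\kappa)/\tau)$.

Lemma~\ref{lem:offline} gives $\alpha\ge\min\{\kappa,2\sqrt d\}/4$. As $\alpha^*(d,\kappa)\le\kappa$, this settles the case $\kappa\le\sqrt d$. Otherwise set
\[
T=\bigl\lfloor\min\{d/4,\ \log_4(\kappa/\sqrt d)\}\bigr\rfloor,
\qquad\text{so that}\qquad \alpha^*(d,\kappa)^2=O(d(T+1)).
\]
If $T<\tau^2$, the same lemma suffices again. So assume that $\tau^2\le T$. We will prove that $\alpha^2\ge dT/(160\tau^2)$.

\medskip\noindent\textbf{The hard streams.}
Since $\tau^2<q$, the vectors of Lemma~\ref{lem:codes} are distinct. Choose disjoint sets $C_1,\dots,C_T$, each containing $N$ of them. Independently for each $i$, choose $u_i\in C_i$ uniformly, and then choose $a^i\in\{0,1\}^{C_i}$ uniformly subject to $a^i_{u_i}=0$. Write $\R^d=\R^q\times\R^{d-q}$. For $v\in C_i$, define
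\[
x(i,v)=2^i\bigl(v\,;\ \ip{v,u_1},\dots,\ip{v,u_{i-1}},0,\dots,0\bigr).
\]
The stream begins with $\lceil\sqrt d\rceil e_1,\dots,\lceil\sqrt d\rceil e_d$ and continues with $T$ phases. Phase $i$ lists the $N$ points $a^i_v\,x(i,v)$ for $v\in C_i$, in a fixed order. Call this distribution $\cD_0$.

The point $x_i^*=x(i,u_i)$ is omitted under $\cD_0$. Let $\cD_i$ be the same distribution except that $a^i_{u_i}=1$, so that $x_i^*$ is present.

All these streams satisfy the promise with $r=1$ and $R=4^T\sqrt d\le\kappa$. Indeed, the initial points ensure that $B_2^d\subseteq X$, they have norm at most $R$, and
\[
\|x(i,v)\|^2\le4^T\,T\tau^2q\le4^T\,T^2d\le16^Td.
\]
In particular, all coordinates are integers with $O(d)$ bits.

\medskip\noindent\textbf{The output covers many omitted points.}
Let $\cE$ be the output. We claim that for each $i$,
\begin{equation}\label{eq:cover}
\Pr_{\cD_0}[x_i^*\in\cE]\ \ge\ \Pr_{\cD_i}[x_i^*\in\cE]-\frac1{20}\ \ge\ \frac{37}{60}.
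\end{equation}
The second inequality is the success guarantee under $\cD_i$. The first follows from the usual information argument for the indexing problem, which we now give.

Fix the algorithm's random bits and all pairs $(u_j,a^j)$ with $j\ne i$. The points $x(i,v)$ do not depend on $u_i$. So the state after phase $i$ is a function $\sigma(a^i)$ of $a^i$ alone. The later phases and the point $x_i^*$ are determined by $u_i$. Hence the event $x_i^*\in\cE$ is determined by the pair $(u_i,\sigma(a^i))$, in the same way under both distributions.

Let $a$ be uniform in $\{0,1\}^{C_i}$. Let $\delta_v$ be the total variation distance between the laws of $\sigma(a)$ given $a_v=0$ and given $a_v=1$. Each of these laws is at distance $\delta_v/2$ from their average, so Pinsker's inequality gives $I(a_v;\sigma(a))\ge\delta_v^2/2$. The bits $a_v$ are independent, and so
\[
\sum_{v\in C_i}\delta_v^2/2\le\sum_{v\in C_i}I(a_v;\sigma(a))\le I(a;\sigma(a))\le S.
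\]
The distance between the laws of $(u_i,\sigma(a^i))$ under $\cD_0$ and $\cD_i$ is $\frac1N\sum_v\delta_v\le\sqrt{2S/N}=1/20$. This proves \eqref{eq:cover}.

Under $\cD_0$, the expected number of indices with $x_i^*\notin\cE$ is thus at most $23T/60$. By Markov's inequality, this number reaches $3T/5$ with probability at most $23/36<2/3$. So there is an outcome in which $\cE=\cE(Q)$ is an $\alpha$-approximation of $X$ and contains at least $2T/5$ of the omitted points. Fix such an outcome.

\medskip\noindent\textbf{The errors accumulate in one direction.}
For $1\le j\le T$, let $y_j=2^{-j}(u_j\,;\,-e_j)$. By construction,
\begin{equation}\label{eq:triangular}
\ip{x(i,v),y_j}=
\begin{cases}
0,&j<i,\\
2^{i-j}\ip{v,u_j},&j\ge i.
\end{cases}
\end{equation}
If $x_j^*\in\cE$, then $Q[y_j]\ge\ip{x_j^*,y_j}^2=q^2$. The average of $Q[\sum_j\pm y_j]$ over all choices of signs is $\sum_jQ[y_j]$. So some signed sum $y=\sum_j\pm y_j$ satisfies
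\[
Q[y]\ge\frac{2T}5q^2\ge\frac{Td^2}{40}.
\]

On the other hand, if $x(i,v)$ is present in the stream, then $v$ differs from all of $u_1,\dots,u_T$. By \eqref{eq:triangular},
\[
|\ip{x(i,v),y}|\le\tau\sqrt q\sum_{j\ge i}2^{i-j}\le2\tau\sqrt q.
\]
Also $\|y\|_\infty\le1$, so the initial points have inner product at most $2\sqrt d$ with $y$ in absolute value. Therefore $h_X(y)\le2\tau\sqrt d$, and
\[
\alpha^2\ge\frac{Q[y]}{h_X(y)^2}\ge\frac{dT}{160\tau^2}.\qedhere
\]
\end{proof}

For fixed $p$, large $d$, and $\kappa=d$, these streams consist of $n=\mathrm{poly}(d)$ integer points with coordinates at most $d$ in absolute value. The bound is then $\Omega(\sqrt{d\log n})$. So in this range the factor of \cite{WY22} for integer inputs is also optimal for ellipsoids.

\appendix

\section{Proof of Lemma~\ref{lem:round}: Rounding a Matrix}\label{app:round}

Rounding every entry to a multiple of $1/d$ would cost an extra $\log d$ bits per entry. We avoid this by rounding one column at a time with Babai's nearest-plane procedure \cite{Bab86}, in a norm that reflects the errors made so far.

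Let $\eta_i=g_i'-g_i$ be the error in column $i$. We maintain the invariant that $I-\sum_{l\le i}\eta_l\eta_l^T$ is positive definite and that its inverse $W_i$ satisfies $\det W_i\le(4/3)^i$. Note that $W_0=I$ and $W_i\succeq I$. For $i=d$, the invariant gives $\|G'-G\|\le1$.

\paragraph{Rounding a column.}
Write $g=g_i$ and $W=W_{i-1}=U^TU$, where $U$ is upper triangular with positive diagonal. The numbers $U_{kk}$ are the eigenvalues of $U$, and $\|Uz\|\ge\|z\|$ for all $z$. Hence $U_{kk}\ge1$. Put $s_k=\lceil\log_2U_{kk}\rceil\ge0$.

For $k=d,d-1,\dots,1$, choose an integer $n_k$ and set the $k$-th coordinate of $g'$ to $n_k2^{-s_k}/\sqrt d$, in such a way that
\[
|(U(g'-g))_k|\le\frac1{2\sqrt d}.
\]
This is possible because $(U(g'-g))_k$ involves only the coordinates $k,\dots,d$, and a unit change in $n_k$ moves it by $U_{kk}2^{-s_k}/\sqrt d\le1/\sqrt d$.

The error $\eta=g'-g$ then satisfies $\|\eta\|^2\le\eta^TW\eta\le1/4$. Thus $W^{-1}-\eta\eta^T$ is positive definite, and
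\[
W_i=W+\frac{W\eta\eta^TW}{1-\eta^TW\eta},\qquad
\det W_i=\frac{\det W}{1-\eta^TW\eta}\le\frac43\det W.
\]
This preserves the invariant. The change to $W$ has rank one, so its Cholesky factor can be updated in time $O(d^2)$. The total time is $O(d^3)$.

\paragraph{Length of the encoding.}
Encode each pair $(s_k,n_k)$ by a self-delimiting code of length $O(1+s_k+\log(1+|n_k|))$. We have
\[
\sum_ks_k\le d+\tfrac12\log_2\det W\le2d.
\]
By concavity of the logarithm and the bound $\|g'\|_1\le\sqrt d\,\|g'\|$,
\[
\sum_k\log(1+|n_k|)\le\sum_ks_k+d\log\bigl(1+\|g'\|_1/\sqrt d\bigr)\le2d+d\log(2+\|g\|).
\]
So the column takes $O(d\log(2+\|g\|))$ bits. Summing over the columns proves the lemma. \qed

\section{Lower Bound for Monotonic Algorithms}

A monotonic algorithm is bound by its earlier ellipsoids, so there is no need to hide points from it, and one coordinate can collect the errors of every phase. The averaging step below resembles the one used in \cite[Appendix B]{MMO22} to show that John's ellipsoid cannot be tracked.

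\begin{theorem}\label{thm:mono}
Let $\kappa\ge2$. Every deterministic monotonic algorithm for Problem~\ref{prob}, regardless of its memory, has factor $\Omega(\sqrt{d\log(1+\kappa^2/d)})$ on some stream with $\kappa(X)\le\kappa$.
\end{theorem}
\begin{proof}
Let $T=\lfloor\log_2(\kappa/\sqrt{2d})\rfloor$. If $T<1$, apply Lemma~\ref{lem:offline} with $\min\{\kappa,2\sqrt d\}$. Otherwise, write $\R^d=\R^{d-1}\times\R$. Begin the stream with the standard basis, and let $\cE(Q_0)$ be the algorithm's ellipsoid at that point. Set $z_1=0\in\R^{d-1}$.

In phase $i=1,\dots,T$, present the points $2^i(e_l\,;\,-(z_i)_l)$ for $l=1,\dots,d-1$. Let $\cE(Q_i)$ be the ellipsoid after this phase. It contains these points, so $(Q_i)_{ll}\ge4^i$ for $l<d$. For uniform $s\in\{\pm1\}^{d-1}$, monotonicity gives
\[
\mathbb E\,Q_i[(z_i+2^{-i}s\,;1)]=Q_i[(z_i\,;1)]+4^{-i}\sum_{l<d}(Q_i)_{ll}\ \ge\ Q_{i-1}[(z_i\,;1)]+d-1.
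\]
Choose $s$ that attains at least this value, and set $z_{i+1}=z_i+2^{-i}s$.

The vector $y=(z_{T+1}\,;1)$ satisfies $Q_T[y]\ge T(d-1)$. Its inner product with a point of phase $i$ is $2^i(z_{T+1}-z_i)_l$, which has absolute value at most $2$. Also $\|y\|_\infty\le1$. Thus $h_X(y)\le2$, and $\alpha^2\ge T(d-1)/4$.

Finally, $X$ has inradius at least $1/\sqrt d$ and circumradius at most $2^T\sqrt2$, so $\kappa(X)\le\kappa$. Since $\log(1+\kappa^2/d)=O(T)$, the theorem follows.
\end{proof}

\section{Lower Bound on Memory}

A packing argument shows that the length of the archive is of the right order.

\begin{proposition}\label{prop:space}
Let $M\ge2d$ be an integer. A deterministic algorithm with factor less than $M$ on all streams with $\kappa(X)\le M^7$ must store $\Omega(d^2\log M)$ bits.
\end{proposition}
\begin{proof}
Let $Z$ range over the $\lceil d/2\rceil\times\lfloor d/2\rfloor$ matrices with entries in $\{M,2M,\dots,M^2\}$. Present the columns of
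\[
A_Z=\begin{pmatrix}I&0\\ Z&I\end{pmatrix},
\]
and let $X_Z$ be their symmetric convex hull. Both $A_Z$ and $A_Z^{-1}=A_{-Z}$ have norm at most $2dM^2$. So all the bodies $X_Z$ satisfy the promise with $R=2dM^2$ and $r=1/(R\sqrt d)$, and $R/r=4d^{5/2}M^4\le M^7$.

Suppose that one ellipsoid is an $\alpha$-approximation of both $X_Z$ and $X_{Z'}$, with $\alpha<M$. Then $X_{Z'}\subseteq\alpha X_Z$, so every column of $A_Z^{-1}A_{Z'}=A_{Z'-Z}$ has $\ell_1$ norm less than $M$. This forces $Z=Z'$. The algorithm therefore has at least $M^{\lfloor d/2\rfloor^2}$ distinct final states.
\end{proof}

\end{document}
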